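# A maximal consistency theorem for untyped knowledge, truth and common knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbow proved that an untyped theory of knowledge and truth remains consistent when four supplementary axioms are added. We prove the consistency of a strictly stronger theory $\mathsf{KT}^*$, in which veracity and those four axioms are common knowledge. We then determine all propositional schemata about truth, knowledge and common knowledge that can consistently be added to $\mathsf{KT}^*$. They form a decidable set, they can all be added at once, and the resulting theory has exactly the arithmetical strength of the Friedman–Sheard theory of truth. We also answer two questions of Gorbow. Necessitation for common knowledge is inconsistent with his theory, and the revision semantics has a generalization in which his interaction axiom can fail.

## 1. Previous results and what is new

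Kaplan and Montague [7] showed that natural axioms for a knowledge predicate are inconsistent. By Montague's theorem [9], no consistent extension of arithmetic has a predicate satisfying both necessitation and the schema $K\varphi\to\varphi$.

Stern [11] avoided this by stating modal principles with the truth predicate of the Friedman–Sheard theory $\mathsf{FS}$ [2, 5]. Gorbow [3, 4] developed this approach into a multi-agent theory $\mathsf{KT}$, containing a theory $\mathsf{DCB}$ of deductively closed belief. Write $\mathsf{KT}^+$ for $\mathsf{KT}+\mathsf{UBF}+\mathsf{IA}+\mathsf{In}^++\mathsf{In}^-$. These theories are defined in §2.

In the Stern–Gorbow semantics, an evaluation $f$ assigns a set of sentences to each world. At $w$, truth is interpreted by $f(w)$, and an agent's knowledge by the intersection of the $f(v)$ over accessible $v$. Revision replaces $f(w)$ by the theory of the resulting standard structure. The strongest consistency result I know of in this setting is the following.

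**Gorbow's theorem** [3, §5]. *Take a frame of equivalence relations, and start with an evaluation assigning to each world the theorems of an r.e. extension of $\mathsf{DCB}$. Then $\mathsf{DCB}$ holds at every stage of revision, and each finite set of theorems of $\mathsf{KT}^+$ holds at all worlds from some stage on. In particular, $\mathsf{KT}^+$ is consistent.*

The restriction to finite sets is unavoidable, since $\mathsf{FS}$ is $\omega$-inconsistent [8]. Gorbow also shows that the untyped axiom 4 cannot be added, and that his defined common knowledge predicate is unique and deductively closed. He asks whether $\mathsf{KT}$ admits necessitation for common knowledge, and whether the semantics can accommodate failures of $\mathsf{IA}$. I follow the arXiv version [3]; of the journal version [4] I have seen only the abstract.

This paper has four results.

- **Theorem A** extends Gorbow's consistency theorem, on the same frames, to the strictly stronger theory $\mathsf{KT}^*$.
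- **Theorem B**, the main result, classifies all consistent extensions of $\mathsf{KT}^*$ by propositional schemata and determines their strength.
- **Theorem C** answers the first question and determines the propositional logic of common belief in $\mathsf{DCB}$.
- **Theorem D** answers the second question, with a completeness theorem.

For comparison, Friedman and Sheard [2] classify the consistent combinations of a fixed finite list of truth principles. Solovay-style theorems such as [10] determine the schemata *provable* in a truth theory. Theorem B determines which schemata are *consistent*.

Several tools are borrowed. The structure in which every sentence is true occurs in [2]. Well-founded frames for modal predicates, and the use of Löb's theorem on such models, come from Halbach, Leitgeb and Welch [6]. Applying Löb's theorem to common knowledge is Gorbow's idea. Its connection with $\omega$-inconsistency is due to Leitgeb and Stern; see [12].

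## 2. Definitions and statements

### Gorbow's theories

The language $\mathcal L_-$ is that of arithmetic together with unary predicates $U,\mathrm{Ag}$ and a unary function symbol $u$. The language $\mathcal L$ adds unary predicates $T,K^1$ and a binary predicate $K$. The theory $\mathsf{PA}(\mathcal L)$ has induction for all of $\mathcal L$. A structure is *standard* if its arithmetical part is $\mathbb N$.

Syntax is coded as usual, and $\bot$ is $0=1$. We omit Gödel quotes and write $T\varphi$ and $K_\alpha\varphi$. Free variables inside these predicates are replaced by numerals. In formal statements, $\alpha$ ranges over $\mathrm{Ag}$ and $\varphi,\psi$ range over sentence codes. Each line below is a single, universally closed axiom.

$$
\begin{array}{ll}
\mathsf{UK} & K_\alpha\varphi\wedge K_\alpha(\varphi\to\psi)\to K_\alpha\psi\\
\mathsf R_Z & \Pr_Z(\varphi)\to K_\alpha\varphi\\
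\mathsf V & K_\alpha\varphi\to T\varphi\\
\mathsf{UBF} & \forall t\,K_\alpha\chi(t)\to K_\alpha\forall v\,\chi(v)\\
\mathsf{IA} & K_\alpha T\varphi\leftrightarrow TK_\alpha\varphi\\
\mathsf{In}^+ & K_\alpha T\varphi\to K_\alpha K_\alpha\varphi\\
\mathsf{In}^- & \neg K_\alpha T\varphi\to K_\alpha\neg K_\alpha\varphi
\end{array}
$$

In $\mathsf{UBF}$, $\chi$ ranges over formulas in one variable and $t$ over closed arithmetical terms.

The theory $\mathsf{DCB}$ consists of $\mathsf{PA}(\mathcal L)$, $\exists x\,\mathrm{Ag}(x)$, $\forall\varphi(K^1\varphi\leftrightarrow\forall\alpha K_\alpha\varphi)$, $\mathsf{UK}$ and $\mathsf R_{\mathsf{DCB}}$. The last axiom refers to the theory containing it and is obtained by diagonalization.

The axioms $\mathsf{UCT}$ state:

- $\forall\vec t\,(TR(\vec t)\leftrightarrow R(\vec t^{\,\circ}))$ for each atomic $\mathcal L_-$-formula $R$, where $t^\circ$ is the value of the closed arithmetical term $t$;
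- that $T$ commutes with $\neg,\to,\wedge,\vee$ on all $\mathcal L$-sentences;
- that a universal (existential) sentence is true iff all (some) of its instances by closed $\mathcal L$-terms are true.

Let $\mathrm{cl}(X)$ be the closure of $X$ under logical consequence and the following rules for sentences:
$$
\frac{\varphi}{T\varphi}\ (\mathsf{NEC}^T),\qquad
\frac{T\varphi}{\varphi}\ (\mathsf{CONEC}^T),\qquad
\frac{\varphi}{\forall\alpha K_\alpha\varphi}\ (\mathsf{NEC}^K).
$$
Then $\mathsf{KT}=\mathrm{cl}(\mathsf{DCB}+\mathsf{UCT}+\mathsf V)$ and $\mathsf{KT}^+=\mathrm{cl}(\mathsf{KT}+\mathsf{UBF}+\mathsf{IA}+\mathsf{In}^\pm)$. By $\mathsf{FS}$ we mean the usual theory in the language of arithmetic with $T$. It has full induction, the compositional axioms and the two truth rules.

For a formula $A(x)$, let $E_A\varphi$ be $\forall\alpha(A(\alpha)\to K_\alpha\varphi)$. Gorbow's common knowledge predicate $C_A$ is a diagonal formula satisfying
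$$
\mathsf{DCB}\vdash\forall\varphi\,(C_A\varphi\leftrightarrow E_A\varphi\wedge E_AC_A\varphi).\tag{1}
$$
We omit the subscript when $A$ comprises all agents.

### The stronger theory

Fix a finite, possibly empty, set $N\subseteq\mathbb N$ of *named agents*. Let $\mathsf{UCT}_0$ be the conjunction of the $\mathsf{UCT}$ axioms, with the atomic schema restricted to $x=y$, $u(x)=y$, $U(x)$ and $\mathrm{Ag}(x)$.

The theory $\mathsf S_0$ consists of $\mathsf{DCB}$, $\mathsf V$, $\mathsf{UBF}$ and the following axioms:

- $\mathrm{Ag}(a)$, for $a\in N$;
- $\mathsf{Tidy}$: $T$ and $K^1$ hold only of sentences, and $K$ only relates agents to sentences;
- $\mathsf{Triv}$: $T\bot\to\forall\alpha\forall\varphi\,K_\alpha\varphi$;
- $T\bot\vee\mathsf{UCT}_0$;
- $\mathsf R_{\mathsf S_0}$, obtained by diagonalization.

Diagonalizing once more, put
$$
\mathsf S=\mathsf S_0+\mathsf{IA}+\mathsf{In}^\pm+\mathsf R_{\mathsf S},
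\qquad \mathsf{KT}^*=\mathrm{cl}(\mathsf S+\neg T\bot).
$$

**Theorem A.**

1. $\mathsf{KT}^*$ properly extends $\mathsf{KT}^+$.
2. Take any frame of equivalence relations whose agents include $N$, and start revision by assigning all sentences to every world. Then $\mathsf S$ holds at every stage, and each finite subset of $\mathsf{KT}^*$ holds at all worlds from some stage on.
3. $\mathsf{KT}^*\vdash\forall\varphi(\Pr_{\mathsf S}(\varphi)\to C\varphi)$. The remaining axiom $\neg T\bot$ cannot also be common knowledge: already $\mathsf{KT}\vdash\neg(C\mathsf V\wedge C\neg T\bot)$.

### Schemata

A *group* is either a nonempty subset of $N$ or the group of all agents. *Modal formulas* are built from propositional variables and $\bot$ by Boolean connectives and the operators $T,E_A,C_A$, for groups $A$. An *instance* $\theta^*$ of $\theta$ replaces the variables by arbitrary $\mathcal L$-sentences and the operators by the corresponding predicates. For a set $\Lambda$ of modal formulas, $Z[\Lambda]$ is the closure under $\mathrm{cl}$ of $Z$ together with all instances of members of $\Lambda$.

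Given an assignment of subsets of $\omega$ to the variables, evaluate modal formulas on $\omega$ by
$$
\begin{aligned}
n\Vdash T\theta\iff n\Vdash E_A\theta&\iff n=0\text{ or }n-1\Vdash\theta,\\
n\Vdash C_A\theta&\iff m\Vdash\theta\text{ for all }m<n.
\end{aligned}
$$
Call $\theta$ *eventually valid* if, under each assignment, it holds at all but finitely many $n$.

**Theorem B.** For every set $\Lambda$ of modal formulas, the following are equivalent.

1. $\mathsf{KT}^*[\Lambda]$ is consistent.
2. Every member of $\Lambda$ is eventually valid.
3. Every finite subset of $\mathsf{KT}^*[\Lambda]$ has a standard model.
4. $\mathsf{KT}^*[\Lambda]$ has the same arithmetical theorems as $\mathsf{FS}$.

Eventual validity is decidable. Hence $\mathsf{KT}^*$ has a greatest consistent extension by schemata, and that extension is recursively axiomatizable.

For a formula without any $C_A$, the criterion is a *depth test*. Replace each occurrence of $p$ lying under exactly $k$ operators by a new variable $p_k$, and erase the operators. The formula is eventually valid iff the result is a tautology, because at large $n$ that occurrence is evaluated at $n-k$. So $Ep\to p$, $Ep\to EEp$ and $EEp\to Ep$ are all excluded.

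On the other hand, under any assignment either $C_Ap$ is eventually false, or $p$ and $C_Ap$ are always true. Thus the unrestricted schemata
$$
C_Ap\to p,\qquad TC_Ap\leftrightarrow C_Ap,\qquad \neg C_Ap\to E_A\neg C_Ap
$$
can all be added. The greatest extension also contains $Tp\to Ep$, so it serves as a bound on what is consistent, not as a recommended theory of knowledge. In §7 we show that the depth test is exact for Gorbow's own theory with one agent, but not with two.

For the next theorem, let $I=N\cup\{e\}$, where a number $e\notin N$ represents the unnamed agents. The group of all agents corresponds to $I$. In a Kripke model with relations $(R_a)_{a\in I}$, interpret $E_A$ by $\bigcup_{a\in A}R_a$ and $C_A$ by its transitive closure. The model is *acyclic* if $\bigcup_{a\in I}R_a$ has no cycle.

**Theorem C.**

1. $\mathsf{KT}$ proves both $\neg E\bot$ and $\neg C\neg E\bot$. So no consistent extension of $\mathsf{KT}$ admits necessitation for $C$.
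2. For every sentence $\varphi$, we have $\mathsf{KT}\vdash C\varphi$ iff $\mathsf{KT}^+\vdash C\varphi$ iff $\mathsf{DCB}\vdash\varphi$.
3. For a modal formula $\theta$ without $T$, $\mathsf{DCB}$ proves all instances of $\theta$ iff $\theta$ is valid in all finite acyclic Kripke models. This is decidable.

The last theorem uses the generalized models defined in §5.

**Theorem D.** The standard models of $\mathsf S_0$ are exactly the structures at the worlds of generalized models. Every finite subset of $\mathrm{cl}(\mathsf{KT}+\mathsf{UBF}+\neg\mathsf{IA})$ holds at such a world.

## 3. Two lemmas

In this section $Z$ is one of $\mathsf{DCB},\mathsf S_0,\mathsf S$. By Löb's theorem, when proving a sentence $\sigma$ in $Z$ we may assume $\Pr_Z(\sigma)$.

By $\mathsf R_Z$ and $\mathsf{UK}$, the theory $Z$ proves that each $K_\alpha$ contains all $Z$-theorems and is closed under modus ponens. The same follows for $E_A$. If $Z\supseteq\mathsf S_0$, it also holds for $T$. Indeed, $\mathsf V$ makes the theorems true. Modus ponens follows from $\mathsf{UCT}_0$ if $\neg T\bot$, and otherwise all sentences are true by $\mathsf{Triv}$ and $\mathsf V$. We use these closure properties freely.

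**Lemma 1.** $\mathsf S_0+\neg T\bot$ proves $\mathsf{UCT}$. It also proves the quantifier axioms with numerals, or with closed arithmetical terms, in place of closed $\mathcal L$-terms. Hence $\mathsf{KT}^*$ contains $\mathsf{KT}^+$ and $\mathsf{FS}$.

*Proof.* External induction on a term $s(\vec x)$ gives $s(\vec x)=y\to T(s(\vec x)=y)$. The step for $u$ uses $\mathsf{UCT}_0$, and the other steps use the provability of true numerical equations. Moreover, every closed arithmetical term is provably equal to the numeral of its value. So under $T$ we may replace each argument of the relation symbol in $R(\vec t)$ by the numeral of its value. This reduces the atomic schema to the cases in $\mathsf{UCT}_0$.

The same steps, by internal induction, show that for every closed $\mathcal L$-term $t$ there is $y$ with $T(t=y)$. The variants of the quantifier axioms follow. ∎

The next lemma consists of Gorbow's arguments for $\mathsf{DCB}$, applied to $Z$.

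**Lemma 2.**

(a) $Z\vdash\forall\varphi(\Pr_Z(\varphi)\to C_A\varphi)$.

(b) If $\gamma,\varphi$ are sentences and $Z\vdash\gamma\leftrightarrow E_A\varphi\wedge E_A\gamma$, then $Z\vdash\gamma\leftrightarrow C_A\varphi$.

*Proof.* (a) Assume that the claim is provable and that $\Pr_Z(\varphi)$. Then $\Pr_Z(\Pr_Z(\varphi))$, so $\Pr_Z(C_A\varphi)$. Now $\mathsf R_Z$ gives the right side of (1).

(b) Assume that $\gamma\leftrightarrow C_A\varphi$ is provable. Then $E_A\gamma\leftrightarrow E_AC_A\varphi$, and (1) gives the equivalence. ∎

## 4. Proof of Theorem C

**Part 1.** We first show
$$
\mathsf{DCB}\vdash C\neg E\bot\to E\bot.\tag{2}
$$
Assume that this implication is provable and that $C\neg E\bot$. By (1), $E\neg E\bot$ and $EC\neg E\bot$. The latter and the provable implication give $EE\bot$. Together with the former, this gives $E\bot$. Löb's theorem yields (2).

The theory $\mathsf{KT}$ proves $\neg E\bot$ from $\mathsf V$ and $\neg T\bot$. By (2) it proves $\neg C\neg E\bot$.

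**Part 2.** If $\mathsf{DCB}\vdash\varphi$, then $\mathsf{KT}\vdash C\varphi$ by Lemma 2(a). Suppose that $\mathsf{KT}^+\vdash C\varphi$. Apply Gorbow's theorem to one reflexive world, starting with the theorems of $\mathsf{DCB}$. Then $C\varphi$ holds at some stage. By (1), if it holds at stage $n+1$, it holds at stage $n$. So $C\varphi$, and hence $E\varphi$, holds at stage $0$. This means that $\mathsf{DCB}\vdash\varphi$.

**Part 3.** Suppose that $\theta$ is valid in all finite acyclic models, and fix an instance. Introduce auxiliary boxes $\Box_a$ for the relations $R_a$. In instances, read $\Box_a$ as $E_{x=a}$ for $a\in N$, and $\Box_e$ as $E_{x\notin N}$.

Let $\Sigma$ consist of the subformulas $\eta$ of $\theta$ and the formulas $\Box_a\eta$ for these $\eta$. Call $s\subseteq\Sigma$ *good* if it is the set of $\Sigma$-formulas true at some point of a finite acyclic model. Put
$$
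\gamma=\bigvee_{s\text{ good}}\Big(\bigwedge_{\eta\in s}\eta^*\wedge\bigwedge_{\eta\in\Sigma\setminus s}\neg\eta^*\Big).
$$
Every good set contains $\theta$, so it suffices to prove $\gamma$ in $\mathsf{DCB}$. By Löb's theorem, it suffices to show that every model $M$ of $\mathsf{DCB}+\Pr_{\mathsf{DCB}}(\gamma)$ satisfies $\gamma$.

Let $s=\{\eta\in\Sigma:M\models\eta^*\}$. For each $\Box_a\eta\in\Sigma\setminus s$, there is a good set omitting $\eta$ and containing every $\chi$ with $\Box_a\chi\in s$. Otherwise $\gamma$ and these $\chi^*$ would tautologically imply $\eta^*$. Since $M\models\Box_a\gamma$, that would give $M\models\Box_a\eta^*$.

For each such $\Box_a\eta$, choose a pointed finite acyclic model realizing this good set. Take their disjoint union. Add a root, with an $a$-arrow to each point chosen for a formula $\Box_a\eta$, and give the root the variables in $s$. The root then agrees with $s$ on variables and on all formulas $\Box_a\eta$. The equivalences
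$$
E_A\eta\leftrightarrow\bigwedge_{a\in A}\Box_a\eta,\qquad
C_A\eta\leftrightarrow\bigwedge_{a\in A}(\Box_a\eta\wedge\Box_aC_A\eta)
$$
hold at the root, and their instances hold in $M$. So the root agrees with $s$ on all of $\Sigma$. Thus $s$ is good and $M\models\gamma$.

Conversely, take a finite acyclic countermodel to $\theta$. By recursion, attach a standard structure to each point $w$, as follows.

- $\mathrm{Ag}=I$, $u$ is constantly zero, and $T=\emptyset$.
- $U=\{i:w\Vdash p_i\}$.
- $K_a$ is the set of sentences true in the structures at all $a$-successors of $w$, and $K^1=\bigcap_aK_a$.

By induction along the frame, each structure satisfies $\mathsf{DCB}$. Put $p_i^*=U(i)$. By induction on $\eta$, the structure at $w$ satisfies $\eta^*$ iff $w\Vdash\eta$. The case of $C_A$ uses (1) and a subinduction along the frame. So this instance of $\theta$ is unprovable.

Searching simultaneously for a proof of this one instance and for a finite acyclic countermodel decides validity. ∎

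## 5. Generalized semantics: Theorems D and A

A *generalized frame* consists of:

- a set $W$ of worlds, each carrying a standard $\mathcal L_-$-structure $M_w$ with a nonempty set of agents including $N$;
- a partial function $\tau$ on $W$, with $M_{\tau w}=M_w$;
- sets $R_\alpha(w)\subseteq W$, for the agents $\alpha$ of $M_w$.

If $\tau w$ is defined, we require $\tau w\in R_\alpha(w)$ for each such $\alpha$. Otherwise $w$ is *terminal*, and we require each $R_\alpha(w)$ to be empty. The *successors* of $w$ are the members of $\bigcup_\alpha R_\alpha(w)$.

An evaluation $f$ expands $M_w$ to a structure $w^f$ by
$$
T=f(\tau w),\qquad K_\alpha=\bigcap_{v\in R_\alpha(w)}f(v),\qquad K^1=\bigcap_\alpha K_\alpha.
$$
At a terminal world, each of these is the set of all sentences. Non-agents know nothing. The revision operator is $\Gamma(f)(w)=\mathrm{Th}(w^f)$. When $\tau$ is the identity, this is the Stern–Gorbow operator on reflexive frames.

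A *generalized model* is a generalized frame together with a fixed point of $\Gamma$. Call a frame *well-founded* if it has no infinite path of successors. Such a frame has a unique fixed point, by recursion.

Revision sequences give examples. If $\tau$ is total on $F$, define $F\times\omega$ by making each $(w,0)$ terminal and setting
$$
M_{(w,n)}=M_w,\qquad \tau(w,n+1)=(\tau w,n),\qquad R_\alpha(w,n+1)=R_\alpha(w)\times\{n\}.
$$
The structure at $(w,n)$ is stage $n$, at $w$, of the revision sequence starting from all sentences.

**Lemma 3.** Every world of a generalized model satisfies $\mathsf S_0$. If $\mathsf{IA}$ and $\mathsf{In}^\pm$ hold at every world, so does $\mathsf S$.

*Proof.* Apart from the axioms $\mathsf R_Z$, the axioms of $\mathsf S_0$ follow directly from the definitions. In particular, $\mathsf V$ uses $\tau w\in R_\alpha(w)$, the atomic axioms use $M_{\tau w}=M_w$, and $\mathsf{UBF}$ and the quantifier axioms use standardness.

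Let $\Box\varphi$ be the arithmetized statement $\forall n\,K^1((K^1)^n\varphi)$. It holds at $w$ iff $\varphi$ holds at every world reachable from $w$ in one or more steps. The sentences true at all worlds therefore form an extension of $\mathsf{PA}$ for which $\Box$ satisfies the three derivability conditions. So this theory is closed under Löb's rule for $\Box$.

Suppose that all axioms of $Z$ other than $\mathsf R_Z$ hold everywhere. If $\Box\mathsf R_Z$ holds at $w$, then all successors of $w$ satisfy $Z$, so $\mathsf R_Z$ holds at $w$. By Löb's rule, $\mathsf R_Z$ holds everywhere. Apply this in turn to $\mathsf{DCB}$, $\mathsf S_0$ and, under the extra hypothesis, $\mathsf S$. ∎

In a well-founded frame, let $d(w)$ be the length of a shortest path from $w$ to a terminal world. Let $\mathrm{Ev}$ be the set of sentences true at all worlds with sufficiently large $d(w)$.

**Lemma 4.** Suppose that $d$ is unbounded, and that every nonterminal $w$ equals $\tau w'$ for some $w'$ with $d(w')\ge d(w)$. Then $\mathrm{Ev}$ is consistent, is closed under $\mathrm{cl}$, and contains $\mathsf S_0+\neg T\bot$. Hence it contains $\mathsf{KT}+\mathsf{UBF}$.

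*Proof.* Every finite subset of $\mathrm{Ev}$ holds at all sufficiently deep worlds, and such worlds exist. This gives consistency and closure under consequence. Every successor $v$ of $w$ has $d(v)\ge d(w)-1$, which gives both necessitation rules. If $T\varphi$ holds at all depths $\ge m\ge1$, then so does $\varphi$, by the hypothesis on $\tau$. Finally, $\neg T\bot$ holds at every nonterminal world. Apply Lemmas 3 and 1. ∎

**Proof of Theorem D.** Soundness is Lemma 3. For completeness, let $W$ be the set of all standard models of $\mathsf S_0$, each carrying its own $\mathcal L_-$-reduct. Put
$$
f(M)=\mathrm{Th}(M),\qquad R_\alpha(M)=\{M'\in W:M'\models K_\alpha^M\}.
$$

If $M\models T\bot$, then $T^M$ and each $K^M_\alpha$ consist of all sentences. So $R_\alpha(M)=\emptyset$, and we make $M$ terminal.

Otherwise, let $\tau M$ have the same $\mathcal L_-$-reduct as $M$. Interpret $T,K^1,K$ in $\tau M$ according to which atomic sentences with numeral arguments belong to $T^M$. By Lemma 1, closure of $T^M$ under logic, and induction on sentences, $\mathrm{Th}(\tau M)=T^M$. Since $\mathsf S_0\subseteq K_\alpha^M\subseteq T^M$, we have $\tau M\in R_\alpha(M)$.

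Now use the Henkin–Orey $\omega$-completeness theorem [1, §2.2]. It implies that a theory extending $\mathsf{PA}$ in a countable language, if closed under consequence and the $\omega$-rule, contains every sentence true in all its standard models. By $\mathsf{UBF}$, this applies to $K_\alpha^M$. Therefore
$$
K_\alpha^M=\bigcap_{M'\in R_\alpha(M)}\mathrm{Th}(M').
$$
With $\mathsf{Tidy}$ and the axiom for $K^1$, this gives $M^f=M$ for every $M\in W$. So $f$ is a fixed point, as required.

For the failure of $\mathsf{IA}$, take $W=\omega$ with all $M_j$ equal and $0$ terminal. For $j>0$, put
$$
\tau j=j-1,\qquad
R_\alpha(j)=\begin{cases}\{j-1\}&j\text{ odd},\\ \{j-1,j-2\}&j\text{ even}.\end{cases}
$$
Here $d(j)=\lceil j/2\rceil$, so Lemma 4 applies. At $j\ge3$, one of $K_\alpha T\varphi$ and $TK_\alpha\varphi$ says that $\varphi$ holds at $j-2$. The other says that $\varphi$ holds at both $j-2$ and $j-3$. The sentence $\neg T^{j-2}\bot$ holds at $j-2$ and fails at $j-3$. Hence $\neg\mathsf{IA}\in\mathrm{Ev}$. ∎

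**Proof of Theorem A.** For part 2, consider $F\times\omega$ with $\tau$ the identity on $F$. At $(w,n)$ with $n\le1$, the statements $K_\alpha T\varphi$, $TK_\alpha\varphi$ and $K_\alpha K_\alpha\varphi$ are all true. For $n\ge2$, each says that $\varphi$ holds throughout $R_\alpha(w)\times\{n-2\}$, while $K_\alpha\neg K_\alpha\varphi$ says that it does not. So $\mathsf{IA}$ and $\mathsf{In}^\pm$ hold everywhere. Since $d(w,n)=n$, Lemmas 3 and 4 give part 2.

The first claim of part 3 is Lemma 2(a). For the second, note that $\mathsf{DCB}\vdash\mathsf V\to(\neg T\bot\to\neg E\bot)$. By Lemma 2(a), and since $C$ distributes over implication by Theorem C(3), $\mathsf{DCB}$ proves $C\mathsf V\wedge C\neg T\bot\to C\neg E\bot$. Apply Theorem C(1).

For part 1, the inclusion is Lemma 1. The models with $T=\emptyset$ in §4 show that $\mathsf{DCB}\nvdash\mathsf V$. So $\mathsf{KT}^+\nvdash C\mathsf V$ by Theorem C(2), whereas $\mathsf{KT}^*\vdash C\mathsf V$. ∎

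## 6. Proof of Theorem B

Clearly (3) implies (1). So does (4), since $\mathsf{FS}$ is consistent. We prove decidability, then (1)⇒(2), and then (2)⇒(3) and (4).

### Decidability and periodic counterexamples

Given $\theta$ and an assignment, call the set of subformulas true at $n$ the *state* at $n$. The state at $0$ is determined by the variables true at $0$. The state at $n+1$ is determined by the state at $n$ and the variables true at $n+1$, since $n+1\Vdash C_A\eta$ iff $n\Vdash\eta\wedge C_A\eta$.

The possible state sequences are thus the paths from initial states in a computable finite graph. The formula $\theta$ fails infinitely often on some path iff some reachable state omitting $\theta$ lies on a cycle. This is decidable. Running around that cycle forever gives the following lemma.

**Lemma 5.** If $\theta$ is not eventually valid, there are an ultimately periodic assignment and numbers $r\ge0$, $q\ge1$ such that $\theta$ fails at $r+kq$ for all $k\ge 0$. ∎

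### A clock shared by all agents

The key step is that $\mathsf S$ defines a counter which drops by exactly one under every agent's knowledge predicate. This lets us turn any periodic counterexample into a paradox.

Let $b(x)$ be the code of $T^x\bot$, and put
$$
B(x):=T(b(x)),\qquad H(x):=B(x)\wedge\forall y<x\,\neg B(y).
$$

**Lemma 6.** $\mathsf S$ proves
$$
\exists!x\,H(x),\qquad H(0)\leftrightarrow T\bot,\qquad
\forall x\forall\alpha\,(H(x+1)\to K_\alpha H(x)).
$$

*Proof.* Work in $\mathsf S$. For every $x$, the numerical instance $B(x)$ is provably equivalent to the sentence with code $b(x+1)$. Hence
$$
TB(x)\leftrightarrow B(x+1),\qquad K_\alpha B(x)\leftrightarrow K(\alpha,b(x+1)).\tag{3}
$$

*Step 1: $\exists x\,B(x)$.* By Löb's theorem we may assume that this sentence is provable, and hence true. If $T\bot$, then $B(0)$. Otherwise Lemma 1 gives an $x$ with $TB(x)$, and (3) gives $B(x+1)$.

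The least number principle now yields $\exists!x\,H(x)$. The claim about $H(0)$ is immediate.

*Step 2:*
$$
\forall x\forall\alpha\,\big(B(x)\to K(\alpha,b(x))\big).\tag{4}
$$
Again we may assume that this sentence is provable, and hence true. If $T\bot$, then (4) follows from $\mathsf{Triv}$. So assume $\neg T\bot$, which makes the case $x=0$ vacuous.

Suppose $B(x+1)$, and let $\varphi=b(x)$. We have $TB(x)$ by (3), and $T\mathrm{Ag}(\alpha)$ by $\mathsf{UCT}_0$. Applying (4) inside $T$ gives $TK_\alpha\varphi$. By $\mathsf{IA}$ we obtain $K_\alpha T\varphi$, which is $K(\alpha,b(x+1))$. This proves (4).

*Step 3:*
$$
B(x+1)\to K_\alpha B(x),\qquad \neg B(x+1)\to K_\alpha\neg B(x).\tag{5}
$$
The first implication follows from (3) and (4).

For the second, note first that $T(0=0)$ is a theorem of $\mathsf S$ and so is known. Then $\mathsf{In}^+$ gives $K_\alpha K_\alpha(0=0)$. Since $\mathsf{Tidy}$ is known, we get $K_\alpha\mathrm{Ag}(\alpha)$.

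Now suppose $\neg B(x+1)$, and let $\varphi=b(x)$. By $\mathsf V$ we have $\neg K_\alpha T\varphi$, so $\mathsf{In}^-$ gives $K_\alpha\neg K_\alpha\varphi$. The agent also knows $\mathrm{Ag}(\alpha)$ and the theorem (4). Hence $K_\alpha\neg B(x)$.

*Step 4.* Suppose $H(x+1)$. By (5) we have $K_\alpha B(x)$, and $K_\alpha\neg B(y)$ for every $y<x$. Induction on $z\le x$ gives $K_\alpha(\forall y<z\,\neg B(y))$. Thus $K_\alpha H(x)$. ∎

### (1) implies (2)

For an ultimately periodic $P\subseteq\omega$, put
$$
\langle P\rangle:=\exists x\,(H(x)\wedge x\in P).
$$
Here $P$ is defined by a bounded formula of additive arithmetic. The identities between such sets used below are true sentences of Presburger arithmetic, so $\mathsf{PA}$ proves them. By Lemma 6, the map $P\mapsto\langle P\rangle$ commutes with Boolean operations, provably in $\mathsf S$.

Write $P'=\{0\}\cup(P+1)$. We claim that, for every group $A$,
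$$
\mathsf S\vdash T\langle P\rangle\leftrightarrow\langle P'\rangle,
\qquad
\mathsf S\vdash E_A\langle P\rangle\leftrightarrow\langle P'\rangle.\tag{6}
$$
Reason in $\mathsf S$. If $H(0)$, all these sentences hold, by $\mathsf{Triv}$ and $\mathsf V$. Suppose $H(x+1)$. Then $\neg T\bot$, and every agent knows $H(x)$. Whichever of $x\in P$ and $x\notin P$ holds is provable, and hence known.

- If $x\in P$, every agent knows $\langle P\rangle$. So $E_A\langle P\rangle$ and $T\langle P\rangle$ hold.
- If $x\notin P$, every agent knows $\neg\langle P\rangle$. So $T\langle P\rangle$ fails. Since $A$ contains an agent, $E_A\langle P\rangle$ fails too.

This proves (6).

Suppose that $\theta\in\Lambda$ is not eventually valid, and take the assignment from Lemma 5. Let $P_\eta$ be the truth set of a subformula $\eta$, and choose the instance with $p^*=\langle P_p\rangle$. We show by induction that $P_\eta$ is ultimately periodic and
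$$
\mathsf S\vdash\eta^*\leftrightarrow\langle P_\eta\rangle.
$$
The Boolean cases are clear, and the cases $T$ and $E_A$ follow from (6). For $C_A\eta$, the truth set $Q$ is finite or all of $\omega$, and it satisfies $Q=P_\eta'\cap Q'$. By (6) and the induction hypothesis,
$$
\mathsf S\vdash\langle Q\rangle\leftrightarrow E_A\eta^*\wedge E_A\langle Q\rangle.
$$
Lemma 2(b) gives $\mathsf S\vdash\langle Q\rangle\leftrightarrow C_A\eta^*$, completing the induction.

Thus $\mathsf{KT}^*[\Lambda]$ proves $\langle P_\theta\rangle$. Whenever it proves $\langle P\rangle$, it proves $\langle P+1\rangle$, by $\mathsf{NEC}^T$, (6) and $\neg T\bot$. But $P_\theta$ omits every $r+kq$, so
$$
\bigcap_{j\le r+q}(P_\theta+j)=\emptyset.
$$
Hence the theory proves $\langle\emptyset\rangle$ and is inconsistent.

### (2) implies (3) and (4)

Let $\mathsf{RT}_{<\omega}$ be arithmetic with full induction and Tarskian truth predicates $T_0,T_1,\dots$, each for the language containing its predecessors. Halbach [5] proved that $\mathsf{RT}_{<\omega}$ and $\mathsf{FS}$ have the same arithmetical theorems.

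Let $\mathcal M$ be any model of $\mathsf{RT}_{<\omega}$. We define $\mathcal L$-expansions $M_0,M_1,\dots$ of its arithmetical part, each definable in $\mathcal M$. In each, every element is an agent, $U$ is empty, and $u$ is constantly zero. The predicates $T$, $K^1$ and all the $K_\alpha$ have a common extension $X_n$.

Let $X_0$ be the set of all $\mathcal L$-sentences in the sense of $\mathcal M$. Suppose that $M_n$ is definable using only predicates $T_i$ with $i<k$. Substituting these definitions into $\mathcal L$-sentences and applying $T_k$ gives a definable set $X_{n+1}$. This set satisfies Tarski's clauses for $M_n$ on all sentences of $\mathcal M$. In particular, a standard sentence belongs to $X_{n+1}$ iff it holds in $M_n$.

We show that $M_n\models\mathsf S$ for every $n$. Induction holds by definability. The other axioms hold trivially in $M_0$.

In $M_{n+1}$, the axioms other than the $\mathsf R_Z$ follow from the definitions and Tarski's clauses. For $\mathsf{IA}$ and $\mathsf{In}^\pm$, note that $K_\alpha T\varphi$, $TK_\alpha\varphi$ and $K_\alpha K_\alpha\varphi$ each say $\varphi\in X_n$, while $K_\alpha\neg K_\alpha\varphi$ says $\varphi\notin X_n$.

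For the $\mathsf R_Z$, assume inductively that $M_n\models\mathsf S$. Then $X_{n+1}$ contains the finitely many axioms of $\mathsf S$ other than induction. By full induction in $\mathcal M$ and Tarski's clauses, it also contains all induction axioms in the sense of $\mathcal M$, and it is closed under derivations in $\mathcal M$. So it contains everything that $\mathcal M$ regards as a theorem of $\mathsf S$, $\mathsf S_0$ or $\mathsf{DCB}$. This gives all three axioms $\mathsf R_Z$ in $M_{n+1}$.

For every sentence $\varphi$, the structure $M_0$ satisfies $T\varphi$, $E_A\varphi$ and $C_A\varphi$. By construction and (1),
$$
\begin{aligned}
M_{n+1}\models T\varphi\iff M_{n+1}\models E_A\varphi&\iff M_n\models\varphi,\\
M_{n+1}\models C_A\varphi&\iff M_n\models\varphi\wedge C_A\varphi.
\end{aligned}
$$
Given any instance $\theta^*$, assign to $p$ the set $\{n:M_n\models p^*\}$. It follows that $M_n\models\theta^*$ iff $n\Vdash\theta$. So every instance of an eventually valid formula holds in all but finitely many $M_n$.

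The set of sentences holding in all but finitely many $M_n$ also contains $\mathsf S+\neg T\bot$. It is closed under consequence and the three rules. Hence it contains $\mathsf{KT}^*[\Lambda]$.

Taking $\mathcal M$ standard gives (3). Taking $\mathcal M$ arbitrary shows that every arithmetical theorem of $\mathsf{KT}^*[\Lambda]$ is a theorem of $\mathsf{RT}_{<\omega}$, and so of $\mathsf{FS}$. The converse follows from Lemma 1. This gives (4) and completes the proof of Theorem B. ∎

## 7. The classification over Gorbow's own theory

**Proposition 7.**

(a) Let $a\in N$, and let $\Lambda$ use only the operators $T$ and $E_{\{a\}}$. Then $(\mathsf{KT}^++\mathrm{Ag}(a))[\Lambda]$ is consistent iff every member of $\Lambda$ passes the depth test.

(b) $\mathsf{KT}^+[\{EEp\to Tp\}]$ is consistent, with two agents, although this schema fails the depth test. Moreover, $\mathsf{KT}^+$ has no greatest consistent extension by schemata.

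*Proof.* (a) Sufficiency follows from Theorem B. For necessity, work in the stated theory and write $K$ for $K_a$.

Call a sentence $\beta$ *settled* if $K\beta\vee K\neg\beta$ is provable. Every sentence $K\varphi$ is settled, by $\mathsf{In}^\pm$. Settled sentences are closed under Boolean operations and provable equivalence. For settled $\beta$, the axioms $\mathsf V$ and $\mathsf{UCT}$ give $K\beta\leftrightarrow T\beta$.

Suppose that $\theta\in\Lambda$ fails the depth test, and let $q\ge2$ exceed its modal depth. Simultaneous diagonalization gives sentences $c_0,\dots,c_{q-1}$ satisfying
$$
c_0\leftrightarrow\bigwedge_{j<q-1}\neg Kc_j,\qquad
c_{i+1}\leftrightarrow Kc_i\wedge\bigwedge_{j<i}\neg Kc_j\quad(i<q-1).
$$
These sentences are settled, and provably exactly one of them holds. So exactly one $Tc_i$ holds, and therefore $c_{i+1}\leftrightarrow Tc_i$, with indices modulo $q$. For $P\subseteq\mathbb Z/q$, put $c_P=\bigvee_{i\in P}c_i$. Both $Tc_P$ and $Kc_P$ are provably equivalent to $c_{P+1}$.

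Take a truth assignment to the variables $p_k$ that witnesses failure of the depth test. Let $p^*$ be the disjunction of the $c_{-k}$ for which $k<q$ and $p_k$ is true. By induction on subformulas, $\theta^*$ is provably equivalent to $c_P$, where $P$ is the truth set of $\theta$ on $\mathbb Z/q$ with both operators read as one step back. By the choice of assignment, $0\notin P$. Repeated use of $\mathsf{NEC}^T$ proves $c_{P+j}$ for every $j<q$. These sentences are jointly contradictory.

(b) Take $N=\emptyset$ and $W=\omega$, with the same two-agent structure at every world. Make $0,1,2$ terminal. Give one agent the blocks $\{2i,2i+1\}$ and the other the blocks $\{2i+1,2i+2\}$. For $j\ge3$, let $\tau j=j-2$, and let $R_\alpha(j)$ be the $\alpha$-block containing $j-2$.

The successors of $j$ are $j-3,j-2,j-1$. So $d(j)=\lfloor j/3\rfloor$ and Lemma 4 applies. For large $j$, each of $K_\alpha T\varphi$, $TK_\alpha\varphi$ and $K_\alpha K_\alpha\varphi$ says that $\varphi$ holds throughout the $\alpha$-block of $j-4$, and $K_\alpha\neg K_\alpha\varphi$ says that it does not. Hence $\mathsf{KT}^+\subseteq\mathrm{Ev}$. For large $j$ the world $j-2$ is also reachable from $j$ in exactly two steps, so every instance of $EEp\to Tp$ belongs to $\mathrm{Ev}$.

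The schema $Tp\to Ep$ can also be added consistently to $\mathsf{KT}^+$, by Theorem B. The two schemata together give $TT\varphi\to T\varphi$, and hence $T(T\varphi\to\varphi)$. By $\mathsf{CONEC}^T$ they give $T\varphi\to\varphi$ for every sentence $\varphi$. This is inconsistent by Montague's theorem. ∎

Some strengthening of $\mathsf{KT}^+$ is therefore necessary for a greatest consistent extension to exist in the multi-agent setting.
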